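# Forest Algebra Formulas of Optimal Height: Maintaining Parse Trees under Updates in Constant Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kleest-Meißner, Marasus and Niewerth showed that an unranked tree with $n$ nodes can be represented by a forest algebra formula of height about $10\log n$ that is maintained in $O(\log n)$ time per update. We make both bounds optimal. We determine the best worst-case height $H(n)$ exactly: it is given by the Padovan numbers and is approximately $2.465\log n$. After linear preprocessing, we maintain a formula of height $H(n)+O(1)$ in constant worst-case time per update. We also maintain height at most $H(n)$ in $O(\log n)$ time, even when subtrees are cut and pasted. The difference is necessary. Height $H(n)$ forces $\Omega(\log n)$ changes to the formula per update, whereas $O(1)$ amortized changes suffice for height $H(n)+1$.

## 1 Introduction

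Many algorithms on trees run in time proportional to the depth of their input. A standard remedy for deep trees is to work on a shallow term that evaluates to the tree. For ordered unranked trees, the natural terms are forest algebra formulas, which build a tree by concatenating forests and filling the holes of contexts. An automaton can be run on the formula in place of the tree, and changing a label affects only one path of the formula.

If the tree changes its shape, the formula has to be rebalanced. The main theorem of Kleest-Meißner, Marasus and Niewerth [KMN25, Theorem 3.1] provides a formula of height at most $10\log n+1$, with $O(n)$ preprocessing and $O(\log n)$ time per insertion, deletion or relabeling of a node. This theorem underlies their enumeration algorithm for MSO queries, as well as the constant-delay algorithm of Amarilli, Bourhis, Mengel and Niewerth [ABMN19].

In this article we ask how low the formula can be kept and how quickly it can be updated. The answer involves the sequence
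$$c_0=0,\qquad c_1=1,\qquad c_2=2,\qquad c_h=c_{h-2}+c_{h-3}+2,$$
which continues $3,5,7,10,14,19,\dots$ The numbers $c_h+2$ are Padovan numbers. We put
$$H(n)=\min\{h : n\le c_h\}.$$
Then $H(n)\le 2.465\log n+1$.

### Previous Results on Balanced Representations of Trees

| Height | Update time | Remarks | Reference |
|---|---|---|---|
| $O(\log n)$ | $O(\log n)$ | top trees; links and cuts | [AHLT05] |
| $10\log n+1$ | $O(\log n)$ | formulas; local updates | [KMN25] |
| $H(n)$ | $O(\log n)$ | formulas; also cut and paste | this work |
| $H(n)+O(1)$ | $O(1)$ | formulas; local updates | this work |

*Table 1: Worst-case bounds for maintaining a binary decomposition of a tree.*

Table 1 lists the closest results. More recently, Hu, Kociumaka, Nogler and Saha [HKNS26] maintained a hierarchical decomposition designed for tree edit distance, in $O(\log^2 n)$ amortized time per node edit. Amarilli, Barloy, Jachiet and Paperman [ABJP25] maintain membership in a regular tree language under relabelings in $O(\log n/\log\log n)$ time, using a decomposition of fixed shape and large degree. The lower bound $\Omega(\log n/\log\log n)$ discussed in [ABMN19, ABJP25] concerns the answers to a query. It does not apply to maintaining the formula itself.

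### Arithmetic Expressions vs. Forest Algebras

The constant $2.465$ occurs in the work of Brent, Kuck and Maruyama [BKM73] on evaluating arithmetic expressions in parallel. Our static upper bound adapts their splitting scheme. We add an exactly matching lower bound for forest algebras, and we show how to keep the bound under updates.

### Search Trees vs. Forest Algebras

We borrow several techniques from search trees:

- solid paths stored in biased trees [ST83, BST85];
- splitting by weight, as in weight-balanced B-trees [AV03];
- buckets and the zeroing game [LO88, DS87], and tables for tiny buckets [DR94];
- deletion without rebalancing [ST10], combined with global rebuilding [Ove83].

Used directly, these techniques lose at least an additive constant at every level of a hierarchy, which increases the factor in front of $\log n$. Our main tool is a lemma that removes this loss by rebuilding only constantly many nodes for each solid path.

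### Contributions

Section 3 shows that $H(n)$ is the optimal worst-case height and that keeping it requires $\Omega(\log n)$ changes per update. Section 4 contains our main result, Theorem 4.1, which gives the last two rows of Table 1 and the bound for height $H(n)+1$. Section 5 records consequences for MSO queries.

## 2 Preliminaries

Logarithms have base 2. We use a word RAM with words of $\Theta(\log n)$ bits. All algorithms are deterministic, and bounds are worst-case unless stated otherwise.

### Forests, Contexts, Formulas

Forests are finite, ordered and labeled, and input forests are non-empty. A *context* is a forest with one special leaf, the hole $\Box$. The operation $\oplus$ concatenates two forests, or a forest and a context in either order. The operation $C\odot D$ puts the forest or context $D$ into the hole of $C$ [BW07].

A *formula* is a term over $\oplus$ and $\odot$. Its leaves are the forests $a$ and $\varepsilon$ and the contexts $a_\Box$ and $\Box$. Here $a$ is a single labeled node, and $a_\Box$ is such a node with the hole as its child. The leaves $\varepsilon$ and $\Box$ are *neutral*. The algorithms of [KMN25] do not use neutral leaves. Ours do, chiefly in the contexts $t\oplus\Box$ and $\Box\oplus t$. Our lower bounds allow neutral leaves and so hold under either convention.

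Every node of the represented forest comes from one non-neutral leaf. A subformula *contains* the node if it contains this leaf. The following facts are immediate.

- The nodes of a forest subformula form a sequence of complete, consecutive sibling subtrees.
- Replacing a leaf $a$ by $\varepsilon$, or $a_\Box$ by $\Box$, deletes the node and puts its children in its place.
- Removing the hole from a context formula does not change its height.

### Parse Trees

The *height* of a formula is the largest number of nodes on a path from the root to a leaf. The *depth* of a subformula is its number of proper ancestors.

Parse trees are stored explicitly, with one *record* per node and pointers to parent and children. As in [KMN25], an inner record stores its operation together with the sorts of the operands. For example, $\oplus_{HH}$ concatenates two forests. A leaf record identifies its forest node, and each forest node can reach its leaf in constant time. An update *changes* a record of the new parse tree unless the old parse tree had that record with the same label and children.

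### Updates

The *local updates* are:

- relabeling a node;
- inserting a leaf as the left or right sibling of a node;
- subdividing a node, that is, giving it a new only child that adopts its former children;
- deleting any node, whose children take its place.

They include all updates of [KMN25]. The second and third kinds are *insertions*. An insertion can be applied to a formula by a *substitution*, which replaces one leaf by an operation on two leaves and preserves the sort. Conversely, every such substitution with non-neutral leaves is an insertion, up to renaming nodes.

The *global updates* are:

- inserting a node above a range of consecutive siblings;
- cutting out such a range with its descendants, as a separate forest;
- pasting a forest next to a node or below a leaf of another forest.

For the last two, running times refer to the total size of the forests involved.

### Expressions and Items

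An *expression* is a tree with leaves $a$, unary nodes $a_\Box\odot(\cdot)$, and binary nodes $\oplus_{HH}$. Every non-empty forest has an expression. The *size* $|v|$ of a node $v$ is the number of forest nodes in its subexpression.

Let $v_1,\dots,v_m$ be a downward path. For $i<m$, the *item* of $v_i$ is its subexpression with that of $v_{i+1}$ replaced by the hole. It has the form $a_\Box$, $t\oplus\Box$ or $\Box\oplus t$. The *terminal item*, that of $v_m$, is its entire subexpression $a$, $a_\Box\odot t$ or $t\oplus t'$. We call $t$ and $t'$ *side forests*. The $\odot$-product of the items is the forest at $v_1$.

The *weight* $w(X)$ of an item or a sequence of items is its number of forest nodes. Every item has weight at least 1. We often use the *shortcut* $(t\oplus\Box)\odot Y=t\oplus Y$ and its mirror image.

To *split a sequence $X$ at $\theta\in(0,1)$* is to write $X=X_1eX_2$, where $e$ is the first element at which the cumulative weight exceeds $\theta w(X)$. Then $w(X_1)\le\theta w(X)$ and $w(X_2)\le(1-\theta)w(X)$. Empty sequences are omitted from products.

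## 3 Formulas of Optimal Height

The main result of this section is the following.

**Theorem 3.1.** *For every $n\ge1$, every forest with $n$ nodes has a formula of height at most $H(n)$. Some tree with $n$ nodes has no formula of smaller height.*

Let $\rho=1.3247\ldots$ be the real root of $z^3=z+1$, and let $\kappa=1/\log\rho=2.4649\ldots$ Induction gives $2\rho^h\le c_h+2\le\rho^{h+3}$, and hence
$$\kappa\log n-3\;\le\; H(n)\;\le\;\kappa\log n+1. \tag{1}$$
The other two roots have modulus below 1, so $c_{h-1}/c_h\to1/\rho$. The recurrence also gives $c_h\le2c_{h-2}+1$ for $h\ge3$, and $c_{h+1}\ge\frac54c_h$ for all $h$.

We call a formula for a forest with $w$ nodes *short* if its height is at most $H(w)$. If the side forests of an item $e$ have short formulas, then $e$ has a formula of height at most $H(w(e))+1$.

### 3.1 The Upper Bound

**Lemma 3.2.** *Let $j\ge2$, and let $X$ be a sequence of non-terminal items with $w(X)\le c_{j-2}+1$. If its side forests have short formulas, then its product has a formula of height at most $j$.*

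*Proof.* A single item has weight at most $c_{j-1}$, which settles that case. Otherwise $j\ge3$, and each item has weight at most $c_{j-2}$. For $j=3$ there are two items, each of height at most 2.

For $j\ge4$, split $X=X_1eX_2$ at $1/2$. Both $X_i$ have weight at most $\lfloor(c_{j-2}+1)/2\rfloor\le c_{j-4}+1$, so they have height at most $j-2$ by induction. A side forest of $e$ also has height at most $j-2$. With the shortcut, $X_1\odot(e\odot X_2)$ has height at most $j$. ∎

We now prove the first part of Theorem 3.1 by induction on $n$. For $n\le3$, an expression is itself a short formula. Otherwise let $h=H(n)\ge4$, and take a lowest node $v$ of an expression with $|v|>c_{h-2}$.

The children of $v$ have size at most $c_{h-2}$, so the forest at $v$ has a formula of height at most $h-1$. The items above $v$ weigh at most $c_h-c_{h-2}-1=c_{h-3}+1$. By Lemma 3.2, their product also has height at most $h-1$. One context application completes the formula.

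### 3.2 The Lower Bound

**Lemma 3.3.** *Let $X$ be a formula for a tree whose root $r$ has exactly two subtrees $L$ and $M$. Then one of the following holds.*

1. *The right operand of some $\odot$-node contains a $\oplus$-node whose two operands contain exactly the nodes of $L$ and of $M$.*
2. *A forest subformula represents $L$, and at least three of its proper ancestors are not $\oplus_{HH}$.*
3. *The same holds for $M$.*

*Proof.* Consider a context subformula that contains all of $L$ and whose hole is not below a node of $L$. It is not a leaf. One of its operands contains all of $L$: a concatenation cannot separate a node from its descendants, and a context application that split $L$ would put the hole below a node of $L$. This operand is either a forest or a context with the same property. Descending through contexts, we therefore reach a forest subformula $Z$ containing $L$. If $Z$ misses some node of $M$, it represents exactly $L$.

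Let $X_0$ be the lowest subformula that contains all nodes. Both of its operands contain nodes. Since there is only one root, $X_0=C\odot D$ with $r$ in $C$. The nodes of $D$ form complete sibling subtrees. Thus they lie within $M$, lie within $L$, or are all the nodes of $L$ and $M$.

If they lie within $M$, we descend from $C$ to $Z$ as above. The subformula $Z$ is not an operand of $C$, because the root of $L$ would then be a root of $C$, although $C$ contains $r$. So $X_0$, $C$ and one further context lie above $Z$, and (2) holds. Symmetrically, (3) holds if they lie within $L$.

In the remaining case, let $Y$ be the lowest subformula of $D$ that contains $L$ and $M$. If $Y$ is a concatenation, (1) holds. Otherwise $Y=C'\odot D'$, where the nodes of $D'$ lie within $M$ or within $L$. In the first case we descend from $C'$ to $Z$, and the ancestors $X_0,Y,C'$ give (2). The second case gives (3). ∎

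For $h\le3$, let $T_h$ be a path with $h$ nodes. For $h\ge4$, let $T_h$ consist of a root with subtrees $L=T_{h-3}$ and $M=T_{h-2}$. Then $T_h$ has $c_{h-1}+1$ nodes.

Every formula for $T_h$ has height at least $h$. For $h\le3$ this follows by counting leaves. For $h\ge4$, the three cases of Lemma 3.3 give, by induction, the lower bounds $2+(h-2)$, $3+(h-3)$ and $3+(h-2)$.

If $H(n)=h$, add leaves to $T_h$ until it has $n$ nodes. Making the added leaves neutral turns any formula for this tree into a formula for $T_h$. This completes the proof of Theorem 3.1.

### 3.3 The Cost of Keeping the Exact Height

**Proposition 3.4.** *Let $h\ge4$, and let $\Psi$ be any formula for $T_{h+1}$. There is a leaf $x$ of $T_{h+1}$ such that passing from $\Psi$ to any short formula for $T_{h+1}-x$ changes at least $(h-3)/6$ records.*

*Proof.* Call a tree node with two children *flat* in a formula if the lowest common ancestor of the leaves of these children is a $\oplus_{HH}$-node.

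Walk down $T_{h+1}$ as follows. At a copy of $T_j$ with $j\ge5$, go to $L$ if its root is flat in $\Psi$, and to $M$ otherwise. After at least $(h-3)/3$ steps we reach a copy of $T_2$, $T_3$ or $T_4$. Let $x$ be one of its leaves.

Let $\Psi'$ be a short formula for $T_{h+1}-x$, so its height is at most $h$. Note that $T_i-x$ needs height at least $i-1$, since one substitution restores $x$. We show inductively that each visited copy $S$ of $T_j$ has a forest subformula $X_S$ of $\Psi'$ that represents $S-x$ and has height at most $j-1$. For $j\ge5$, apply Lemma 3.3 to $X_S$.

- Suppose $x\in M$. Cases (2) and (3) would give height at least $j$, so (1) holds. As $L$ needs height $j-3$, the $\oplus$-node has depth exactly 1 in $X_S$. It is thus the right operand of a context application that yields a forest, and so it is $\oplus_{HH}$. The root of $S$ is flat in $\Psi'$, and $M-x$ has a forest subformula of height at most $j-3$.
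- Suppose $x\in L$. Cases (1) and (3) would give height at least $j$, so (2) holds. The subformula for $L-x$ has height at least $j-4$. It therefore has height exactly $j-4$ and exactly three proper ancestors in $X_S$, none of them $\oplus_{HH}$. The root of $S$ is not flat in $\Psi'$.

In both cases, the flatness of the root of $S$ differs in $\Psi$ and $\Psi'$. Hence the path in $\Psi'$ between the leaves of its two children contains a changed record. This path lies in $X_S$ and avoids the subformula chosen two steps later, which contains neither child. So the paths of every second step are pairwise disjoint. ∎

We can repeatedly delete such a leaf and insert it again. Any deterministic algorithm that keeps the height at most $H(n)$ therefore changes $\Omega(\log n)$ records per update, even in the amortized sense.

## 4 Maintaining Formulas of Optimal Height under Updates

We now come to our main result.

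**Theorem 4.1.** *Let $n$ be the current number of nodes of a forest. An explicit formula for it, with $O(n)$ records, can be maintained in each of the following ways.*

- *(a) The height is at most $H(n)$. Preprocessing takes $O(n)$ time, and each local or global update takes $O(\log n)$ time.*
- *(b) The height is at most $H(n)+O(1)$. Preprocessing takes $O(n)$ time, and each local update takes $O(1)$ time.*
- *(c) The height is at most $H(n)+1$, and each local update changes $O(1)$ records, amortized. Without deletions, the height is at most $H(n)$ and the bound on changes is worst-case.*

### 4.1 High Level Description of the Proof

We partition an expression into solid paths and divide each path into constantly many blocks. The blocks only need formulas whose height is optimal up to an additive constant. Section 4.2 shows that they can still be combined into a short formula. Thus no loss is passed from a side forest to the path above it.

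Section 4.3 obtains the blocks from biased trees and proves (a). Section 4.4 uses a different hierarchy, which needs only one repair per insertion, and proves (c). Section 4.5 derives (b) from that construction.

### 4.2 Assembling a Solid Path

Declare each edge of an expression *solid* or *dashed*. The choice is *admissible* if, for every node $u$ with child $c$,
$$|c|\ge0.6\,|u|\ \text{ if the edge is solid},\qquad |c|\le0.75\,|u|\ \text{ if it is dashed}.$$
The solid edges then form disjoint maximal downward paths, the *solid paths*. Each side forest of a solid path is the forest of another solid path.

A *block* is either a single item (a *simple* block) or a segment of the path with a given formula (a *compound* block). An *assembly* of a sequence of blocks is a bracketing of their product. In it we may use the shortcut for simple blocks. We may also write a simple terminal block as a non-terminal item followed by one of its side forests.

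The *operands* of an assembly are the formulas of its compound blocks and those of the side forests of its simple blocks. An assembly of $k$ blocks has $O(k)$ further records. For bounded $k$, we can find an assembly of minimum height in constant time from the heights of the operands.

**Lemma 4.2.** *Consider a sequence of blocks whose side forests have short formulas. Let $w$ be the total weight of its simple blocks, and let $K$ be the sum of $2^{\mathrm{height}}$ over its compound blocks. Then it has an assembly of height at most $\log(4w^\kappa+K)+2$.*

*Proof.* For positive numbers $p_i$ with sum $p$, there is a binary tree whose $i$-th leaf has depth at most $\log(p/p_i)+2$ [GM59]. Let $p_i$ be $2$ to the height of the $i$-th block. By (1), a simple block $e$ has $p_i\le4w(e)^\kappa$. These terms sum to at most $4w^\kappa$. ∎

**Lemma 4.3.** *There is a constant $W_0$ with the following property. Let $P$ be a solid path of weight $W>W_0$ for an admissible choice of edges, and suppose that its side forests have short formulas. Partition $P$ into blocks such that*
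$$\sum_{\text{compound blocks}}2^{\mathrm{height}}\;\le\;2^{-300}\,W^\kappa .$$
*Then the blocks have an assembly of height at most $H(W)$.*

*Proof.* Let $h=H(W)$. By (1), the sum is at most $2^{h-297}$. We have $\rho^{-1}>0.754$, $\rho^{-2}>0.569$, $\rho^{-3}>0.430$ and $\rho^{-5}>0.245$. So we can choose $W_0$ such that all $j\ge h-270$ satisfy
$$c_{j-1}\ge0.75c_j,\quad c_{j-2}\ge0.55c_j,\quad c_{j-3}\ge0.4c_j,\quad c_{j-5}\ge0.225c_j .$$

A *task* $(X,j)$ asks for an assembly of $X$ of height at most $j$. In an *inner* task, $X$ has no terminal item and $w(X)\le c_{j-2}+1$. In a *final* task, $X$ is a suffix of $P$ and $w(X)\le c_j$. The *surplus* of a task is $j-\kappa\log w(X)$.

We start with the final task $(P,h)$, whose surplus is at least $-3$. For 90 rounds, we reduce each task to new tasks whose budget $j$ is smaller by at most 3. All budgets thus stay at least $h-270$, and every compound block has height at most $j-27$.

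*Inner tasks.* A single block is solved directly, as in Lemma 3.2. Otherwise split $X=X_1eX_2$ at $1/2$ and use $X_1\odot(e\odot X_2)$. As in that lemma, it suffices to solve the inner tasks $(X_i,j-2)$.

*Final tasks with a large side forest.* Suppose the last block is simple and has a side forest $t$ with $|t|>c_{j-2}$. Admissibility gives $|t|\le0.75c_j\le c_{j-1}$. Write the product as $X'\odot t$. Then $w(X')\le c_{j-3}+1$ and $w(X')\le0.45w(X)$. It suffices to solve the inner task $(X',j-1)$.

*Other final tasks.* Split $X=X_1eX_2$ at $0.45$, and then split $X_1=Y_1e'Y_2$ at $1/2$. Use the formula
$$\bigl(Y_1\odot(e'\odot Y_2)\bigr)\odot(e\odot X_2).$$
By admissibility, side forests of non-terminal items have size at most $0.4c_j\le c_{j-3}$. Those of a simple terminal block have size at most $c_{j-2}$. Moreover,
$$w(X_2)\le0.55w(X)\le c_{j-2},\qquad w(Y_i)\le0.225w(X)\le c_{j-5}.$$
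So it suffices to solve the final task $(X_2,j-2)$ and the inner tasks $(Y_i,j-3)$.

In these reductions the surplus grows by at least
$$\kappa-2,\qquad \kappa\log\tfrac1{0.45}-1,\qquad \kappa\log\tfrac1{0.55}-2,\qquad\text{or}\qquad\kappa\log\tfrac1{0.225}-3 .$$
Each of these numbers exceeds $0.1$. After 90 rounds, every remaining task has surplus at least 6. Lemma 4.2 solves it with height at most $\log(4\cdot2^{j-6}+2^{j-27})+2\le j$. ∎

We call a solid path, and its subexpression, *small* if its weight is at most $W_0$, and *large* otherwise. In both constructions below, each maximal small subexpression receives a formula from Theorem 3.1, computed in constant time. Each large path receives an assembly of constantly many blocks, which we call its *cap*.

### 4.3 The Exact Height in Logarithmic Time

We use the following properties of globally biased 2-3 trees.

**Fact 4.4** ([BST85]). *A sequence of items with weights at least 1 can be stored in the leaves of a tree whose inner nodes have two or three children, as follows.*

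- *A leaf of weight $w$ has rank $\lfloor\log w\rfloor$. The rank of an inner node is one more than the largest rank of its children. A node of rank $r$ has weight at least $2^{r-1}$.*
- *A tree of weight $W$ can be split at an item of weight $w$ in time $O(1+\log(W/w))$.*
- *Two trees of total weight $W$ can be joined in time $O(1+\log(W/w))$, where $w$ is the larger weight of the two items that become adjacent.*

*Splits and joins work from the roots and visit every node whose subtree they alter.*

**The formula.** We use the expression that brackets each list of siblings to the right. An edge $(u,c)$ is solid exactly if $|c|>\frac23|u|$. We store the items of each solid path in a biased tree.

On a large path, each inner node of the biased tree represents the product of its children, using at most two context applications. Suppose that the side forests have short formulas. By (1), a leaf of rank $r$ then has a formula of height at most $\kappa(r+1)+2\le\kappa r+5$. Since $2<\kappa$, induction gives the bound $\kappa r+5$ for all nodes of rank $r$.

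For a path of weight $W$, let $r=\lfloor\log W\rfloor-d$, where $d$ is a constant. The blocks are the maximal subtrees that are leaves or have rank at most $r$. There are at most $W/2^{i-1}$ nodes of rank $i$, so there are at most $2^{d+4}$ blocks. The compound blocks satisfy
$$\sum 2^{\mathrm{height}}\le2^{d+4}\,2^{\kappa r+5}\le2^{9-(\kappa-1)d}\,W^\kappa.$$
For large $d$, Lemma 4.3 applies. We replace the part of the formula above the blocks by a cap of minimum height. By induction over the paths, the whole formula is short.

**Preprocessing.** Build each biased tree by recursively joining two halves. The join for a segment of at most $2^i$ items costs
$$O\Bigl(1+i+\sum_e\max(0,\log w(e)-i)\Bigr),$$
where $e$ ranges over the segment. The total over all paths is $O(\sum_e(1+\log w(e))^2)$, now summed over all items. Solid paths with weight in $[(3/2)^i,(3/2)^{i+1})$ have disjoint subexpressions, so there are at most $n(2/3)^i$ of them. Every item weighs at most one more than its side forests. The total is therefore $O(n)$.

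**Updates.** Store the forest with doubly linked sibling lists whose two ends are linked to the parent. Each update then alters $O(1)$ edges of the expression, and these are found in constant time. Using temporary placeholder leaves, we can perform it by $O(1)$ *exchanges*, each of which swaps the subexpressions at two nodes of different expressions. We implement an exchange by the method of Sleator and Tarjan [ST83], with threshold $2/3$.

First we *expose* each of the two nodes $x$, turning the route from the root to $x$ into one path with terminal item $x$. Let this route meet solid paths of weights $U_0>\dots>U_k$, and let it leave the $i$-th path at $u_i$. Making $x$ terminal costs $O(\log n)$.

Working upwards, split the $i$-th path at $u_i$ and let the part below $u_i$ become a path of its own. Then join the upper part, $u_i$, and the portion already exposed. The old weight of $u_i$ is at least $U_{i+1}$. Its new weight is $|u_i|-U_{i+1}\ge U_{i+1}/2$. The step therefore costs $O(1+\log(U_i/U_{i+1}))$, and these costs sum to $O(\log n)$.

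Next we swap the two terminal items, in $O(\log n)$ time. Sizes have changed only on the two exposed paths.

We restore the solid edges on each of them from the top. Let $U$ be the weight of the part still to be processed. Find its first item $v$ with $w(v)\ge|v|/3$. For this search, each node of a biased tree stores the maximum, over its items $e$, of $3w(e)$ minus the weight from $e$ to the end of its segment. The search and the split at $v$ cost $O(1+\log(U/|v|))$.

If a side forest of $v$ has size greater than $\frac23|v|$, we join the upper part, $v$, and the path of that forest. Otherwise we join the upper part with $v$ as its terminal item. If $v$ is the last item of the exposed path, this costs $O(\log n)$ and we are done. If not, the remainder has weight $U'\le\frac23|v|$, and the new weight of $v$ is at least $U'$. The step then costs $O(1+\log(U/U'))$, and we continue with the remainder. These costs also sum to $O(\log n)$.

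Altogether, $O(\log n)$ paths and nodes of biased trees are touched. They include every item whose side forest is altered, and all ancestors of such an item in its biased tree. Before first touching a path, we replace its cap by the $O(1)$ ordinary records it stands for. At the end we recompute, bottom-up, the formulas of the touched nodes, the caps of the touched paths, and the formulas in touched small subexpressions. Each takes constant time. This proves Theorem 4.1(a).

### 4.4 Insertions with Constantly Many Changes

**Proposition 4.5.** *Starting from a single node, a short formula can be maintained under insertions in $O(n)$ space, with $O(\log n)$ time and $O(1)$ changed records per insertion.*

In this subsection we do not normalize the bracketing of the expression. Up to renaming nodes, an insertion puts a new node $y$ directly above an existing node $c$. The node $y$ is either unary or a concatenation whose other child is a new leaf. The edge above $y$ inherits the status of the old edge above $c$. We write $x$ for the new forest node.

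To *reset* a node $u$ is to make its edge to a child solid exactly if that child has size greater than $\frac23|u|$. Fix a large constant $b$. As part of each insertion, we reset $y$ and the $O(1)$ ancestors of $x$ of size at most $b$. If $|c|\ge3$, the node $y$ thereby joins the path of $c$.

**Chunks.** Each node $v$ has a *level* $\lambda(v)$, initially 0. For $q\ge1$, a *$q$-chunk* is a maximal segment of a solid path in which all levels are below $q$. It is *final* if it contains the terminal item. Its *threshold* $\tau$ is $8b^q$ if it is final, and $b^q$ otherwise.

The *$q$-blocks* of a path are its $q$-chunks and its individual items of level at least $q$. The 0-blocks are its items. We maintain four invariants.

- **(I1)** The choice of solid edges is admissible.
- **(I2)** Every chunk has weight at most $1.01\tau$.
- **(I3)** Every node of level $q\ge1$ has size at least $7b^q$.
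- **(I4)** Every segment containing two nodes of level at least $q\ge1$ has weight at least $b^q/4$.

**Jobs.** An *object* is a chunk or a node of the expression. Its *region* is the set of forest nodes in the items of the chunk, or in the subexpression of the node.

A chunk is *due* if its weight is at least $\tau$. The job for a due $q$-chunk takes its first node $z$ of level $q-1$ at which the cumulative weight, including $z$, is at least $b^q/2$. It raises the level of $z$ to $q$, which splits the chunk.

A node $u$ with $|u|>b$ is *due* if it has a solid child of size at most $0.63|u|$, or a dashed child of size at least $0.72|u|$. Its job is to reset it.

After each insertion, we consider the due objects whose region contains $x$. If there are any, we run the job of one with smallest region. No other job is run.

**Lemma 4.6.** *Assume the invariants.*

1. *If $u$ is due and $q>\lambda(u)$, then the $q$-chunk of $u$ is final.*
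2. *Jobs are well defined and preserve the invariants.*
3. *Each chunk is created with weight at most $0.95\tau$. During its lifetime its threshold is fixed, and its region changes only by gaining inserted nodes.*

*Proof.* Consider first a due $q$-chunk. Its nodes of level $q-1$ are separated by $(q-1)$-chunks, each of weight at most $8.08b^{q-1}\le0.1b^q$; for $q=1$, all its nodes have level 0. Hence $z$ exists, and the part before $z$ weighs at most $0.6b^q$. The part after $z$ weighs at most $1.01\tau-b^q/2\le0.95\tau$. No other chunk changes.

If the chunk was final, then $|z|\ge7.4b^q$. Otherwise $z$ lies above a node of level at least $q$. This gives (I3). Both the part up to $z$ and the part from $z$ on, each including $z$, weigh at least $0.4b^q$. This gives (I4).

Now let $u$ be due because of its child $c$. By (I1),
$$0.6|u|\le|c|\le0.75|u|.$$
The reset changes only the edge $(u,c)$. Let $P'$ be the part of the solid path of $c$ that starts at $c$, and let $q>\lambda(u)$.

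We claim that $P'$ has no node of level at least $q$. Otherwise $|c|\ge7b^q$. If $(u,c)$ is solid, the $q$-chunk of $u$ is then not final and weighs at least $0.37|u|>1.01b^q$. If $(u,c)$ is dashed, then $u$ is terminal, and its chunk weighs at least $|c|/0.75>8.08b^q$. Both contradict (I2). This proves the claim and (1).

For $q>\lambda(u)$, the $q$-chunk of $u$ thus stays final and keeps its region, and we regard it as the same chunk. A separate $q$-chunk for $P'$ either disappears or appears with weight at most $0.63\cdot8.08b^q\le0.95\tau$. Chunks with $q\le\lambda(u)$ do not change.

Only a newly solid edge can endanger (I4), through a segment containing $u$ and a node of level at least $q$ at or below $u$. In that case $|u|\ge7b^q$, and the item of $u$ alone weighs at least $|u|/4$.

Finally, an insertion adds $x$ to the regions of some chunks and may create chunks of weight 1. Nodes of size at most $b$, and their descendants, have level 0. Resetting them preserves the regions of the chunks that contain larger nodes, and it creates only final chunks of weight at most $b$. ∎

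**Lemma 4.7.** *If $b$ is large enough, the invariants always hold, including between an insertion and its job.*

*Proof.* Insertions preserve (I3) and (I4). Suppose that all invariants held before the current insertion. We show that (I1) and (I2) hold after it.

*Counting jobs.* Consider an earlier job whose region had size $R$; note that $R\ge b$. At least $R/20$ nodes were inserted into this region since the object was created or last reset. For chunks, this is Lemma 4.6(3). For a node, let $R_0$ be its size at the last reset. If it is due because of a solid child, then $\frac23R_0<0.63R$. If it is due because of a dashed child, then $\frac13R_0\le0.28R$. In both cases $R_0\le0.95R$.

Charge $20/R$ to each of the last $\lceil R/20\rceil$ nodes inserted into the region. Fix a forest node $x$ and an integer $i$. We claim that only an absolute constant number of jobs with $2^i\le R<2^{i+1}$ charge $x$. Each object charges $x$ at most once. Consider these objects immediately after the insertion of $x$.

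- The nodes among them are ancestors of $x$ of size less than $2^{i+1}$. At their jobs, both children had size at least $R/4$. So both children already have size at least $2^i/5$, and there are at most ten such ancestors.
- The chunks among them have the same index $q$, because $b^q\le R\le8.08b^q$ and $b$ is large. They contain $x$, so they lie on distinct paths, each within a side forest of the preceding chunk. Their weights lie between $0.95\cdot2^i$ and $2^{i+1}$. Path weights shrink by a factor of at most $0.75$ at each step, so there are at most four such chunks.

Summing over $i$, each forest node is charged $\delta=O(1/b)$ in total. Consequently, for every set $S$ of forest nodes, at most $\delta|S|$ earlier jobs had their region within $S$.

*Bounding the wait.* The regions of two due objects are nested or disjoint. Indeed, the only possible exception is a node inside a non-final chunk, and Lemma 4.6(1) excludes this.

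Let an object be due now, with a region of size $R$. Consider the insertions into its region since it was last not due. Each of them, except the current one, was followed by a job whose region contained the inserted node and was no larger. That region was therefore contained in the region of our object. The number of these insertions is at most $\delta R+1\le0.005R$.

For a chunk, this gives $R\le\tau+0.005R$, so $R\le1.01\tau$. For a node, a solid child has size at least $0.63\cdot0.995R\ge0.6R$, and a dashed child has size at most $0.725R$. Objects that are not due satisfy (I1) and (I2) directly. ∎

**The formula.** By (I4), a segment of weight $w$ has at most $8w/b^q+1$ nodes of level at least $q\ge1$. It therefore meets at most $16w/b^q+3$ of the $q$-blocks, and this also holds for $q=0$. In particular, a $q$-chunk consists of at most $140b$ of the $(q-1)$-blocks.

Let $Q(P)$ be the largest level on a path $P$, and put $q(P)=\max(0,Q(P)-d)$ for a large constant $d$. The weight $W$ of $P$ satisfies $b^{Q(P)}\le W\le8.08b^{Q(P)+1}$. So $P$ has at most $140b^{d+1}$ of the $q(P)$-blocks.

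The formula consists of *units*, each with $O(1)$ records and a *limit* on the height of its subformula.

- A maximal small subexpression of size $w$ is a unit with limit $H(w)$.
- A $q$-chunk with $q\le q(P)$ on a large path $P$ is an assembly of its $(q-1)$-blocks. Its limit is $H(b^q)+16$.
- The cap of a large path $P$ of weight $W$ is an assembly of its $q(P)$-blocks. Its limit is $H(W)$.

In these assemblies, chunks count as compound blocks. A unit with one compound block and nothing else has no records.

**Lemma 4.8.** *If the operands of a unit respect their limits, the unit can be rebuilt in constant time so that it respects its own limit.*

*Proof.* For small subexpressions, use Theorem 3.1. By (1), a $q$-chunk within its limit has $2^{\mathrm{height}}\le2^{17}b^{\kappa q}$.

Apply Lemma 4.2 to a $q$-chunk. Its simple blocks contribute at most $4(8.08b^q)^\kappa\le2^{10}b^{\kappa q}$. Its compound blocks contribute at most $140b\cdot2^{17}b^{\kappa(q-1)}$, which is at most $2^{10}b^{\kappa q}$ for large $b$. The resulting height is at most $\kappa\log b^q+13\le H(b^q)+16$.

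In a cap with $q(P)=0$ there are no compound blocks. Otherwise they contribute at most $140\cdot2^{17}b^{1-(\kappa-1)d}W^\kappa$. For large $d$, Lemma 4.3 applies. ∎

*Proof of Proposition 4.5.* A *rewrite* replaces a connected part of the formula with $O(1)$ records by another such part. The operands stay the same, apart from the new leaf. We first show that an insertion and its job require $O(1)$ rewrites, each rooted at an ancestor of the leaf of $x$. Units without records are ignored here.

*The insertion.* Suppose $y$ joins a large path. The first unit above it that contains another item of this path gains one block. The new chunks below that unit contain only $y$ and need $O(1)$ records in total.

The resets of nodes of size at most $b$ affect only a maximal small subexpression, a final 1-chunk, or a large path with $q(P)=0$. All of these have bounded weight, so we rebuild their subformulas entirely. We do the same for a maximal small subexpression that gains $x$, even if it becomes large.

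*A split.* If the chunk is a unit, it is replaced by at most two chunks and one item within the unit above it. If $q(P)$ increases, it increases by one, and the cap is replaced by a new cap and $O(1)$ chunks. Otherwise the formula does not change.

*A reset.* Let $u$ lie on a large path $P$, put $\ell=\lambda(u)$, and let $P'$ be as in Lemma 4.6. We showed there that $Q(P')\le\ell$. Also $Q(P')\ge\ell-1$, since otherwise $|c|\le8.08b^{\ell-1}<0.6\cdot7b^\ell\le0.6|u|$. The value $q(P)$ does not change, and $q(P)\ge q(P')$.

If $P'$ is large, its units with index at most $q(P')$ are present both before and after the reset. Only the following units are affected:

- the unit in which $u$ is a simple block;
- the cap of $P'$;
- the chunks of $P'$ with index $q$ such that $q(P')<q\le\ell$.

There are $O(1)$ of them, and those present form a connected part. If $P'$ is small, we instead rewrite the unit of $u$ together with everything below $c$.

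*Restoring the limits.* Perform the rewrites with arbitrary assemblies. Then process the new units and the ancestors of $x$ bottom-up, and use Lemma 4.8 whenever a limit is exceeded.

We claim that only $O(1)$ old units are rebuilt. On the way up from $x$, let $\Delta\ge0$ be the amount by which the current subformula is higher than before the insertion, or 0 if it is not higher. Passing a rewritten part increases $\Delta$ by $O(1)$. Passing an old unit without rebuilding it does not increase $\Delta$.

Suppose an old unit of former height $h$ is rebuilt. Its limit $L$ has not decreased, so $h\le L<h+\Delta$. Its new height is at most $L$, so $\Delta$ drops by at least one. This proves the claim, and $O(1)$ records change in total.

*Time and space.* For each path we store the hierarchy of its chunks up to index $Q(P)+1$, with their weights. Consider a path of weight $W$ that contains $x$ in a side forest of size $W'$ at a node $v$. Since $W'\le8.08b^{\lambda(v)+1}$, only $O(1+\log(W/W'))$ stored chunks lie above $v$. So $O(\log n)$ stored chunks contain $x$.

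By Lemma 4.6(1), every due object containing $x$ is one of these chunks or a simple block of a final one. We can therefore update weights, select the job and restore the limits in $O(\log n)$ time.

Each stored $q$-chunk either starts its path or follows a node of level at least $q$. The sum of all levels is the number of splits, which is at most $n$. Thus the space is $O(n)$. ∎

To prove Theorem 4.1(c), build the initial forest by insertions. A relabeling changes one leaf. To delete a node, make its leaf neutral and keep the node in the data structure as a *ghost*. Insertions at the remaining nodes still have the intended effect.

Rebuild when there are more than $n/4$ ghosts. Since $c_{h+1}\ge\frac54c_h$, the height never exceeds $H(n)+1$. The records changed by rebuilding are paid for by the deletions.

### 4.5 Constant Update Time

A *scheme of capacity $N$* starts with a single leaf of either sort and supports $N-1$ substitutions. It maintains an explicit formula for the resulting forest or context, of height at most $\kappa\log N+O(1)$, in $O(N)$ space. It ignores labels, so any formula of the right sort can be plugged in at a leaf.

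A scheme is *fast* if it is initialized in $O(N)$ time and takes $O(1)$ time per substitution. It is *slow* if these times are $O(N\log N)$ and $O(\log N)$, and each substitution changes $O(1)$ records.

**Lemma 4.9.** *There is a slow scheme for every capacity $N$.*

*Proof.* For forests this is Proposition 4.5. For contexts, put a chain of $4N+W_0$ dummy nodes in place of the hole and apply the same proposition.

By (I1), the solid path from the root runs into this chain and ends there. The bottom dummy thus belongs to its terminal item, whose side forest is itself a chain. By the definition of assemblies, all subformulas containing the bottom dummy are forests.

Label every dummy leaf $\Box$, and change the sort of these subformulas to context. This gives a formula for the desired context. Whether a record lies above the bottom dummy changes only within rebuilt units, so there are still $O(1)$ changes per substitution. ∎

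**Lemma 4.10.** *Let $m=O((\log\log n)^2)$. After $O(n)$ precomputation, there is a fast scheme of capacity $m$.*

*Proof.* The slow scheme has $2^{O(m\log m)}=n^{o(1)}$ states. For every reachable state and substitution, tabulate the next state and the $O(1)$ changes to the records. An instance stores its state number and an explicit array of records, initially copied from a template. ∎

**Lemma 4.11.** *Let $m=\lceil C\log^2N\rceil$ for a sufficiently large constant $C$. A fast scheme of capacity $m$ yields a fast scheme of capacity $N$.*

*Proof.* We may assume $m\le N$, since otherwise $N$ is bounded. The nodes are distributed over *buckets*, each an instance of the given scheme. Every bucket keeps a log of its substitutions.

*Splitting buckets.* A forest or context with $k$ nodes can be written as a formula over at most five pieces with at most $k/2+1$ nodes each. For a forest, cut an expression above and below a lowest node of size greater than $k/2$. For a context, split the sequence of items leading to the hole at $1/2$, and cut the side forest of the middle item as just described. In each context piece, add a ghost directly above the hole. Every piece can then be generated from one leaf by substitutions. All this takes $O(k)$ time.

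When a bucket reaches $m/2$ nodes, we use this prefix of its log to build new buckets for the pieces in the background. We then replay the later entries of the log on them. The total work is $O(m)$, and we finish it within the next $m/10$ substitutions in this bucket.

At that point we replace the old bucket by the formula over the new ones, using $O(1)$ pointer changes. Each node has two slots that refer to buckets, and a shared flag tells which one is current. All nodes therefore switch to their new leaves at once.

A new bucket has at most $m/4+1+m/10\le0.4m$ nodes. It receives at least $m/10$ substitutions before it starts to split. Hence only $N'=O(N/m)$ buckets are ever created.

*The top formula.* We keep a slow scheme of capacity $N'$. At its leaves we plug in *groups*, which are formulas over buckets. A group starts as a single bucket and counts the substitutions it receives.

Divide time into rounds of $K=\lceil\log N\rceil$ substitutions. At the start of a round, choose a group with largest counter, and declare each of its buckets a new group with counter 0. A list of the counter values in use lets us maintain the maximum in constant time.

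During the round, we move the operations that connect these buckets into the top formula, root first. Each move is one substitution in the slow scheme. We compute it in the background on a private copy, and then copy its $O(1)$ changes into the visible formula at once.

We use the zeroing theorem of Dietz and Sleator [DS87]. Suppose $k$ counters start at 0, and each round zeroes a largest counter and adds a total of at most $K$. Then no counter exceeds $K(\ln k+2)$. Groups not yet created count as counters with value 0, so for large $C$ our counters stay below $m/10$.

A group can therefore undergo at most one bucket split before it is dissolved, and it has at most five buckets. Each round needs at most four substitutions in the slow scheme. This is $O(\log N)$ work per round, or $O(1)$ per substitution.

The height is at most $\kappa\log N'+\kappa\log m+O(1)=\kappa\log N+O(1)$. The initialization takes $O(N'\log N'+m)=O(N)$ time, and the total space is $O(N)$. ∎

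Applying Lemma 4.11 twice to Lemma 4.10 gives a fast scheme of capacity $N$, including its tables, in $O(N)$ initialization time.

To prove Theorem 4.1(b), load a forest with $n_0$ nodes into a fast scheme of capacity $2n_0$. Handle relabelings and deletions at the leaves, as in Section 4.4. During the next $n_0/2$ updates we have $n=\Theta(n_0)$, so the height is $H(n)+O(1)$ by (1).

After $n_0/4$ updates, start building the next structure in the background. Reconstruct the forest at that moment from a log, remove its ghosts, load it into a new scheme, and replay the later updates. This takes $O(n_0)$ time and is spread over $n_0/8$ updates. We then switch using two slots per node, as above.

The new forest has $n_0'\ge3n_0/4$ nodes, so the switch happens before its own rebuilding is to start. Forests of bounded size are simply recomputed.

### Wrap-Up

Sections 4.3, 4.4 and 4.5 prove parts (a), (c) and (b) of Theorem 4.1, respectively. By Theorem 3.1, the height in (a) cannot be lowered for any $n$. By Proposition 3.4, the update time in (a) is optimal for explicit parse trees, even under leaf insertions and deletions alone. The same proposition shows that the additive terms in (b) and (c) cannot be removed.

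## 5 Evaluating MSO Queries

Applications of formulas attach to each record a value computed from its label and the values of its operands. An example is the element of the transition algebra of a tree automaton [KMN25].

**Corollary 5.1.** *Such values can be maintained with $O(\log n)$ recomputations per local or global update. Under insertions and relabelings, $H(n)+O(1)$ recomputations suffice.*

*Proof.* In Section 4.3, the recomputed records include all their ancestors, and there are $O(\log n)$ of them. In Section 4.4, all changes lie in $O(1)$ parts of bounded size, rooted on a single path of at most $H(n)$ records. ∎

**Corollary 5.2.** *For a fixed MSO query with free node variables, the answers can be enumerated with constant delay after $O(n)$ preprocessing, with $O(\log n)$ time per local or global update.*

*Proof.* The forests annotated with an answer form a regular language, which is recognized by a finite forest algebra [BW07]. Evaluation in this algebra is a tree automaton on parse trees, with annotations only at non-neutral leaves. For a fixed automaton on binary trees, [ABMN19, Sections 3–7] gives an index for constant-delay enumeration that is computed bottom-up in constant time per node. Apply Corollary 5.1 to this index. ∎

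## 6 Concluding Remarks and Further Directions

We have determined the optimal worst-case height of forest algebra formulas and maintained it, up to an additive constant, in constant time per local update. This bound concerns the formula. Values attached to its records still have to be propagated to the root.

Three questions remain. First, we achieve height $H(n)+1$ with constantly many amortized changes, but our constant-time algorithm needs a larger additive constant. We do not know whether $H(n)+1$ is possible in constant time. Second, the constants behind Lemma 4.3 are far too large for an implementation, and a simple set of rotations with the same guarantee would be valuable. Third, $H(n)$ is a worst-case bound. It would be interesting to maintain a formula whose height is close to the optimum for the particular tree.
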